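\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\gaf}{\widehat{\mathfrak{g}}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\lah}{\widehat{\lambda}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\Db}{\overline{D}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\KLS}{{}^\infty\mathrm{KL}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\et}{\widetilde{e}}
\newcommand{\ft}{\widetilde{f}}
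\newcommand{\ve}{\varepsilon}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Lusztig's $q$-analogues for root ideals and one-dimensional sums over generalized Demazure crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lecouvey and Shimozono identified the stable one-dimensional sums of tensor products of symmetric power Kirillov--Reshetikhin crystals with stable Lusztig $q$-analogues of classical type. We extend their theorem from the set of all positive roots to every upper order ideal of positive roots that contains the last simple root. To each such ideal we attach a subcrystal of the tensor product and prove an $X=K$ formula for it, already in finite rank. We then remove the stability hypothesis on the weights. For all dominant weights in type $C$, and for spin weights in types $B$ and $D$, the $q$-analogue of the ideal is an explicit nonnegative combination of these one-dimensional sums.
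\end{abstract}

\section{Introduction}

A one-dimensional (1-d) sum $X$ counts the classical highest weight vertices of a finite affine crystal according to their coenergy. Shimozono and Zabrocki \cite{SZ} conjectured that in large rank $X$ is a simple combination $K$ of 1-d sums of type $A$. For tensor products of symmetric power Kirillov--Reshetikhin (KR) crystals, the proof was begun in \cite{Sh} and finished by Lecouvey and Shimozono \cite{LS}. They also identified $K$ with a stable Lusztig $q$-analogue of type $B$, $C$ or $D$.

Lecouvey, Okado and Shimozono \cite{LOS} extended these identities to arbitrary KR crystals in large rank, obtaining stable parabolic $q$-analogues. Choi, Kim and Lee \cite{CKL}, and Gerber, Ion, Lecouvey and Lenart \cite{GILL}, expressed nonstable Lusztig $q$-analogues by means of column KR crystals. In all these results the partition function runs over the nilradical of a Borel or parabolic subalgebra, and the weight $\mu$ is a character of its Levi factor.

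The $q$-analogue makes sense for any upper order ideal of positive roots and any dominant weight \cite{P,Ch}. In type $A$ one obtains the Schur coefficients of Catalan functions. Blasiak, Morse and Pun \cite{BMP} showed that these are 1-d sums over generalized Demazure subcrystals of KR crystals. Following Naoi \cite{N}, Blasiak \cite{B} defined such subcrystals in all nonexceptional types, and left open what they compute outside type $A$.

We prove the classical type counterpart of \cite{BMP}, for all ideals that contain the last simple root. Theorem \ref{T:XK} is an $X=K$ formula for an arbitrary root ideal and an arbitrary partition, in finite rank. Theorem \ref{T:stable} identifies these sums with stable $q$-analogues; for the largest ideal it is the theorem of \cite{LS}. Theorem \ref{T:nonstable} treats weights outside the stable range. It needs Theorem \ref{T:XK} for ideals that are not parabolic, and for partitions with more parts than the rank. The cases that we do not cover are listed in Section \ref{S:Q}.

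\subsection{KR crystals and coenergy}

We consider the following affine algebras $\gaf$, with classical subalgebra $\gf$ and kind $\dia$. Nodes are labeled as in \cite{Kac}, and the dagger reverses the labeling.
\[
\begin{array}{|c|ccc|}\hline
\dia & \gf=B_n & \gf=C_n & \gf=D_n\\ \hline
(1,1) & B_n^{(1)} & A_{2n-1}^{(2)} & D_n^{(1)}\\
(1) & D_{n+1}^{(2)} & A_{2n}^{(2)} & \\
(2) & A_{2n}^{(2)\dagger} & C_n^{(1)} & \\ \hline
\end{array}
\]
Put $n'=n-1$ if $\gf=D_n$, and $n'=n$ otherwise. Let $\Par_m$ be the set of partitions with at most $m$ parts, and $\Par^\dia$ the set of partitions that can be tiled by $\dia$. We write $\la^t$ for the transpose of $\la$, and $|\mu|=\sum\mu_a$, $\|\mu\|=\sum(a-1)\mu_a$.

Let $B_s$ be the KR crystal $B^{1,s}$; for $s=0$ it is trivial. As a $\gf$-crystal it is the sum of the $B(k\omega_1)$, where $k=s$ in kind $(1,1)$, $0\le k\le s$ in kind $(1)$, and $k=s,s-2,\dots$ in kind $(2)$. Its vertices are words of length $k$ in the letters of $B(\omega_1)$. For $\mu\in\Par_m$ put $B_\mu=B_{\mu_1}\otimes\dots\otimes B_{\mu_m}$, with Kashiwara's tensor convention.

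The coenergy is the one used in \cite{LS}:
\[
\Db(b)=\sum_{i<j}\Hb\bigl(b_i\otimes b_j^{(i+1)}\bigr)+\sum_j\Db\bigl(b_j^{(1)}\bigr).
\]
Here $b_j^{(i)}$ is obtained by moving the $j$-th factor to position $i$ with combinatorial $R$-matrices, and $\Db=(s-k)/2$ on $B(k\omega_1)\subset B_s$. The local coenergy $\Hb$ is constant on $\gf$-components and vanishes at $1^s\otimes1^{s'}$. The operator $\et_0$ raises (resp.\ lowers) $\Hb$ if it acts on the right (resp.\ left) factor both before and after the $R$-matrix, and otherwise preserves it. The change is $\frac12$ in kind $(1)$ and $1$ in the other kinds. For $S\subset B_\mu$ let
\[
\chi(S)=\sum_{b\in S}q^{\Db(b)}x^{\wt(b)},\qquad x=(x_1,\dots,x_n).
\]

\subsection{Root ideals and their 1-d sums}

Let $\Delta^+=\{(a,b)\mid 1\le a<b\le m\}$. A subset $\Psi\subset\Delta^+$ is a \emph{root ideal} if $(a,b)\in\Psi$ implies $(a',b')\in\Psi$ for $a'\le a$ and $b'\ge b$. Put
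\[
k_a=\#\{b>a\mid (a,b)\notin\Psi\},\qquad k_0=0,\qquad h(\Psi)=1+\max_a k_a .
\]
Then $k_{a-1}\le k_a+1$. For example $h(\Delta^+)=1$, and the \emph{band ideal} $\Delta^{(n)}=\{(a,b)\mid b-a\ge n\}$ has $h\le n$.

For a subset $S$ of a crystal let $F_iS$ be the set of all vertices $\ft_i^{\,j}b$ with $b\in S$ and $j\ge0$. For $S\subset B_\mu$ and $s\ge\mu_1$, define a subset of $B_s\otimes B_\mu$ by
\[
\TT_sS=1^s\otimes\sigma(S)\quad\text{in kind }(1,1),\qquad
\TT_sS=F_0(\emptyset\otimes S)\quad\text{in kind }(1).
\]
Here $\emptyset$ is the empty word. The map $\sigma$ exchanges the letters $1$ and $\overline1$ in every factor, and also $n$ and $\overline n$ for $D_n^{(1)}$.

Suppose that $h(\Psi)\le n'$. Let $S_{m+1}$ be the trivial crystal, and for $a=m,\dots,1$ set
\begin{equation}\label{E:S}
S_a=(F_1F_2\cdots F_n)^{k_a+1-k_{a-1}}\,F_{n'-k_a-1}\cdots F_2F_1\,\TT_{\mu_a}S_{a+1}.
\end{equation}
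In kinds $(1,1)$ and $(1)$ we define $B_\mu^\Psi=S_1\subset B_\mu$. This is a DARK crystal in the sense of \cite{B}. A crystal $B_\mu$ of kind $(2)$ is a subset of the crystal of kind $(1)$ with the same $\gf$ (Section \ref{SS:even}). In that case $B_\mu^\Psi$ is the intersection of $S_1$ with this subset.

The 1-d sum of $\Psi$ is
\[
\Xb^\Psi_{\la,\mu}(q)=\sum_b q^{\Db(b)},
\]
where $b$ runs over the $\gf$-highest weight vertices of weight $\la$ in $B_\mu^\Psi$.

\subsection{$X=K$}

Let $z=(z_1,\dots,z_m)$. The symbol $\CT$ denotes the constant term after expansion in powers of the $z_a$ and of the $z_b/z_a$ with $a<b$. Set
\[
\Gamma_\Psi(q)=\frac{\prod_{a<b}(1-z_b/z_a)}{\prod_{(a,b)\in\Psi}(1-qz_b/z_a)},\qquad
K^\Psi_{\nu,\mu}(q)=\CT\,z^{-\mu}s_\nu(z)\Gamma_\Psi(q).
\]
The Catalan function is $H_\mu^\Psi(q)=\sum_{\nu\in\Par_m}K^\Psi_{\nu,\mu}(q)s_\nu$. For $\Psi=\Delta^+$ its coefficients are the Kostka--Foulkes polynomials. With $c^\nu_{\la\gamma}$ the Littlewood--Richardson coefficient, define
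\begin{equation}\label{E:K}
\Kb^{\Psi,\dia}_{\la,\mu}(q)=q^{\|\mu\|+(|\mu|-|\la|)/2}\sum_{\nu\in\Par_m}K^\Psi_{\nu,\mu}(q^{-1})\sum_{\gamma\in\Par^\dia}c^\nu_{\la\gamma}.
\end{equation}

Let $\Omega(u)=\prod_{i=1}^n(1-ux_i)^{-1}(1-u/x_i)^{-1}$, and let $\phi(u)=1+u$, $1$, $1-u^2$ for $\gf=B_n,C_n,D_n$ respectively. The specializations $s^\gf_\la$ of the universal characters are given by
\begin{equation}\label{E:Cauchy}
\prod_{a<b}(1-z_az_b)\prod_a\phi(z_a)\Omega(z_a)=\sum_{\la\in\Par_m}s_\la(z)\,s_\la^\gf .
\end{equation}
If $\la\in\Par_{n'}$ then $s^\gf_\la=\ch V(\la)$. For longer $\la$ it is given by the classical modification rules \cite{KT}.

\begin{theorem}[$X=K$]\label{T:XK}
Let $\mu\in\Par_m$, with $m$ arbitrary, and let $\Psi$ be a root ideal with $h(\Psi)\le n'$. Then $B_\mu^\Psi$ is a union of $\gf$-components of $B_\mu$, equal to $B_\mu$ when $\Psi=\Delta^+$, and
\[
\chi(B_\mu^\Psi)=\sum_{\la\in\Par_m}\Kb^{\Psi,\dia}_{\la,\mu}(q)\,s^\gf_\la .
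\]
In particular $\Xb^\Psi_{\la,\mu}(q)=\Kb^{\Psi,\dia}_{\la,\mu}(q)$ for every $\Psi$ when $m\le n'$.
\end{theorem}

\begin{example}
Take kind $(1,1)$, $\mu=(2,1)$ and $\Psi$ empty. Then $S_2=\{1,\dots,n'\}$ and $\TT_2S_2=11\otimes\{\overline1,2,\dots,n'\}$. The highest weight vertices of $B_\mu^\Psi$ are $11\otimes2$ and $11\otimes\overline1$, with coenergies $1$ and $2$. Formula \eqref{E:K} gives $q\,s^\gf_{(2,1)}+q^2s^\gf_{(1)}$.
\end{example}

\begin{remark}
Some bound on $h(\Psi)$ is necessary. For $C_n^{(1)}$, $\Psi$ empty and $\mu=(1^{n+2})$, the right side in Theorem \ref{T:XK} is $-q^{\|\mu\|}\ch V(1^n)$.
\end{remark}

\subsection{Lusztig $q$-analogues of root ideals}

Let $R$ be the root system $B_m$, $C_m$ or $D_m$ according as $\dia=(1)$, $(2)$ or $(1,1)$, with $m\ge2$. Write $\be_1,\dots,\be_m$ for the standard basis, $W$ for the Weyl group and $\rho$ for the half-sum of positive roots. As in \cite{LS}, let $L(\alpha)=\frac12$ for the short roots of $B_m$ and $L(\alpha)=1$ in all other cases.

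The upper order ideals of $R^+$ that contain the last simple root are exactly the sets
\[
\widehat\Psi=\{\be_{m+1-b}-\be_{m+1-a}\mid(a,b)\in\Psi\}\cup\bigl(R^+\setminus R^+(A_{m-1})\bigr)
\]
with $\Psi$ a root ideal. For dominant weights $\xi,\zeta$ put
\begin{equation}\label{E:KL}
\KL^\Psi_{\xi,\zeta}(q)=\sum_{w\in W}(-1)^w\,[e^{w(\xi+\rho)-\zeta-\rho}]\prod_{\alpha\in\widehat\Psi}\frac1{1-q^{L(\alpha)}e^\alpha}.
\end{equation}
Let $\KLS^\Psi_{\xi,\zeta}(q)$ be the part of this sum with $w$ in the symmetric group $\mathfrak S_m$. Given $M\in\frac12\Z$, with $M\in\Z$ in type $C$, write $\lah=(M-\la_m,\dots,M-\la_1)$ for $\la\in\Par_m$.

\begin{theorem}[$X=\KLS$]\label{T:stable}
Let $m\le n'$, and let $\la,\mu\in\Par_m$ with $|\la|\le|\mu|$. Suppose that $M\ge\max(\la_1,\mu_1)+(|\mu|-|\la|)/2$. Then for every root ideal $\Psi$,
\[
\Xb^\Psi_{\la,\mu}(q)=q^{\|\mu\|+|\mu|-|\la|}\,\KLS^\Psi_{\lah,\muh}(q^{-1})
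=q^{\|\mu\|+|\mu|-|\la|}\,\KL^\Psi_{\lah,\muh}(q^{-1}).
\]
\end{theorem}

\subsection{$X=\KL$ outside the stable range}

Suppose that $\mu_1\le n$, and fix $N>\max(m,|\mu|)$. Let $\mathcal D_n(\kappa)=s_\kappa+O(q)$ be the graded character of the $\mathfrak{gl}_N$-stable affine Demazure crystal of level $n$ with extremal weight $\kappa$. By \cite{BMP}, $H_\mu^\Psi(q^{-1})$ is the character of a disjoint union of such crystals; we recall this in Section \ref{SS:level}. Thus
\begin{equation}\label{E:a}
H_\mu^\Psi(q^{-1})=\sum_{|\nu|=|\mu|}a^{\Psi,n}_{\nu,\mu}(q^{-1})\,\mathcal D_n(\nu^t),
\end{equation}
where $a^{\Psi,n}_{\nu,\mu}(q)\in\Z_{\ge0}[q]$ counts by degree the components of extremal weight $\nu^t$.

We now pair $R$ with an affine algebra of the transposed kind $\dia^t$:
\[
\begin{array}{|c|ccc|}\hline
R & C_m & B_m & D_m\\ \hline
M & n & n+\frac12 & n+\frac12\\
\gaf & A_{2n-1}^{(2)} & A_{2n}^{(2)} & A_{2n}^{(2)\dagger}\\ \hline
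\end{array}
\]

\begin{theorem}[$X=\KL$]\label{T:nonstable}
Let $R$, $M$, $\gaf$ be as in this table, and let $\la,\mu\in\Par_m$ with $\la_1,\mu_1\le n$. For every root ideal $\Psi$,
\[
\KL^\Psi_{\lah,\muh}(q)=\sum_{|\nu|=|\mu|}q^{-\|\nu\|}\,a^{\Psi,n}_{\nu,\mu}(q)\,\Xb^{\Delta^{(n)}}_{\la^t,\nu}(q).
\]
In type $D$ the left side is to be read as $\KL^\Psi_{\lah,\muh}+\KL^\Psi_{\lah^*,\muh}$, where $*$ changes the sign of the last coordinate. At most one of these two terms is nonzero.
\end{theorem}

Since $n$ can be taken as large as we like, this is a subtraction-free formula for \eqref{E:KL} in the following cases: all dominant weights in type $C$, all dominant spin weights in type $B$, and all dominant spin weights with $\zeta_m>0$ in type $D$.

\begin{remark}
In type $B$ the restriction to spin weights cannot be dropped. For $B_2$ and $\Psi=\Delta^+$ one finds $\KL^\Psi_{(1,0),(0,0)}(q)=q^{1/2}-q+q^{3/2}$.
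\end{remark}

\section{Crystals and coenergy functions}

\subsection{Demazure crystals}

In this subsection the kind is $(1,1)$ or $(1)$, so that $B_s$ is perfect of level $s$. We record the degree of an affine weight by a power of $q$, putting $e^{\alpha_0}=q/(x_1x_2)$ in kind $(1,1)$ and $e^{\alpha_0}=q^{1/2}/x_1$ in kind $(1)$. Let $\tau$ be the substitution $x_1\mapsto q/x_1$, combined with $x_n\mapsto1/x_n$ for $D_n^{(1)}$.

Call $S\subset B_\mu$ \emph{admissible} if it is obtained from the trivial crystal by applying $\TT_{\mu_m},\dots,\TT_{\mu_1}$, interspersed with any of $F_1,\dots,F_n$. We use the following result of Naoi \cite[Theorem 7.1]{N}, in the form given by Blasiak \cite[Theorems 3.6, 3.7, Corollary 3.8, Remark 3.10]{B}.

\begin{proposition}\label{P:Naoi}
Let $s\ge\mu_1$, and let $u$ be the highest weight vertex of $B(s\Lambda_0)$. There is a strict embedding $\Theta$ of $B(s\Lambda_0)\otimes B_\mu$ into a tensor product of highest weight crystals with these properties.
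\begin{enumerate}
\item If $S$ is admissible, then $\Theta(u\otimes S)$ is a disjoint union of Demazure crystals.
\item The degree of $\Theta(u\otimes b)$ is $\Db(b)$ plus a constant.
\item The embeddings for $\mu$ and $(s,\mu)$ are related as follows. In kind $(1)$, $\Theta(u\otimes\emptyset\otimes b)=\Theta(u\otimes b)$. In kind $(1,1)$, $\Theta(u\otimes1^s\otimes\sigma b)$ is the twist of $\Theta(u\otimes b)$ by the diagram automorphism underlying $\sigma$.
\end{enumerate}
\end{proposition}

For $s>\mu_1$ one first embeds $B(s\Lambda_0)$ in $B((s-\mu_1)\Lambda_0)\otimes B(\mu_1\Lambda_0)$. Property (1) persists because tensoring on the left with a highest weight vertex preserves unions of Demazure crystals \cite{J,LLM}.

A Demazure crystal meets each $i$-string in the empty set, the top vertex, or the whole string \cite{Ka}. Hence an admissible $S$ has this property for $1\le i\le n$. For $i=0$ we obtain, for each $s\ge\mu_1$:
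\begin{equation}\label{E:string}
\parbox{0.82\textwidth}{if $b\in S$ and $\ve_0(b)>s$, then $S$ contains every vertex $b'$ of the $0$-string of $b$ with $\ve_0(b')\ge s$.}
\end{equation}

Properties (2) and (3) give, in kind $(1,1)$,
\begin{equation}\label{E:D11}
\chi(\{1^s\otimes\sigma b\})=q^{|\mu|}x_1^s\,\tau\chi(\{b\}),
\end{equation}
and in kind $(1)$,
\begin{equation}\label{E:D1}
\Db(\emptyset\otimes b)=\Db(b)+|\mu|+\tfrac s2,\qquad
\Db(\et_0b)=\Db(b)+\tfrac12\quad\text{if }\ve_0(b)>\mu_1 .
\end{equation}
To find the constants, take $b=\overline1^{\mu_1}\otimes\dots\otimes\overline1^{\mu_m}$, which has coenergy $0$. Both $1^s\otimes\sigma b$ and $\ft_0^{\,s+2|\mu|}(\emptyset\otimes b)$ are equal to $1^s\otimes1^{\mu_1}\otimes\dots\otimes1^{\mu_m}$, which also has coenergy $0$.

\subsection{Kind $(2)$}\label{SS:even}

In kind $(1)$, a vertex of $B(k\omega_1)\subset B_s$ has $\ve_0\equiv\varphi_0\equiv s-k\pmod2$. Call it \emph{even} if $k\equiv s$. The crystal $B_s$ of kind $(2)$ is the set of even vertices, with $\ft_0$ replaced by $\ft_0^{\,2}$; see \cite{KKM,OSS}.

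Call a vertex of $B_\mu$ even if all its factors are. On an even vertex, $\ft_0^{\,2}$ and $\et_0^{\,2}$ act twice on a single factor. So the even vertices form the crystal $B_\mu$ of kind $(2)$. Moreover, if a $0$-string contains an even vertex, then its even vertices are exactly those with $\ve_0$ even.

Tensor products of KR crystals are connected, so the $R$-matrix of kind $(1)$ restricts to that of kind $(2)$. The two steps of $\et_0^{\,2}$ change $\Hb$ by the same amount. Hence $\Hb$ and $\Db$ restrict to the coenergy functions of kind $(2)$.

From now on, when $\dia=(2)$, all sets are formed in the crystal of kind $(1)$, and $\chi(S)$ denotes the sum over the even vertices of $S$.

\subsection{The effect on characters}

Let $\pi_if=(f-e^{-\alpha_i}s_if)/(1-e^{-\alpha_i})$ for $1\le i\le n$. In kind $(1,1)$ put $T_sf=x_1^s\,\tau f$. In kinds $(1)$ and $(2)$ put $r=|\dia|$ and $y=q^{-1/2}x_1$, so that $\tau y=y^{-1}$. Let $s_+$ be the least multiple of $r$ greater than $s$, and set
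\begin{equation}\label{E:T}
T_sf=x_1^s\,\frac{\tau f-y^{-s_+}f}{1-y^{-r}} .
\end{equation}

\begin{lemma}\label{L:char}
Let $S\subset B_\mu$ be admissible and $s\ge\mu_1$. Then $\chi(F_iS)=\pi_i\chi(S)$ for $1\le i\le n$, and $\chi(\TT_sS)=q^{|\mu|}T_s\chi(S)$.
\end{lemma}

\begin{proof}
The first formula follows from the string property, since coenergy and evenness are constant on $i$-strings. In kind $(1,1)$ the second formula is \eqref{E:D11}.

Consider the other two kinds. When $r=1$ we regard every vertex as even. The operator $T_s$ is linear over the Laurent polynomials in $q^{1/2},x_2,\dots,x_n$, and
\[
T_s\,y^a=q^{s/2}\,\frac{y^{s-a}-y^{s+a-s_+}}{1-y^{-r}} .
\]
Therefore
\begin{equation}\label{E:Tmon}
T_s\,y^{s_+-a}=-T_s\,y^a,\qquad
T_s\,y^a=q^{s/2}\sum_{\substack{0\le j\le s-2a\\ j\equiv s\bmod r}}y^{a+j}\quad\text{if }2a\le s .
\end{equation}

For a vertex $b$ let $a$ be the first coordinate of its weight, so that $\varphi_0(b)-\ve_0(b)=-2a$. The empty word in $B_s$ has $\ve_0=\varphi_0=s$. By \eqref{E:string}, $\TT_sS$ consists of the distinct vertices
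\[
\ft_0^{\,j}(\emptyset\otimes b),\qquad b\in S,\quad \ve_0(b)\le s,\quad 0\le j\le s-2a .
\]
Such a vertex is even if and only if $b$ is even and $j\equiv s\bmod r$. Indeed, let $r=2$. The operator $\ft_0$ acts $s-\ve_0(b)$ times on the left factor and afterwards on $b$, and $\ft_0^{\,i}\emptyset$ is even exactly when $i\equiv s$. This settles the case $j\le s-\ve_0(b)$. For larger $j$ the left factor is even exactly when $\ve_0(b)$ is even, and the claim follows from the description of the even vertices of a $0$-string.

By \eqref{E:D1} and \eqref{E:Tmon}, the even vertices arising from $b$ contribute $q^{|\mu|}T_s\chi(\{b\})$. It remains to show that $T_s$ kills the character of the even vertices of $S$ with $\ve_0>s$. By \eqref{E:string} these fall into groups
\[
\{\ft_0^{\,j}b\mid 0<j\le s-2a,\ j\equiv s\bmod r\},\qquad \ve_0(b)=s .
\]
By \eqref{E:D1}, the character of a group is a monomial free of $x_1$ times $\sum_jy^{a+j}$. The exponents form an arithmetic progression from $a+s_+-s$ to $s-a$, which is symmetric about $s_+/2$. So $T_s$ kills it, by \eqref{E:Tmon}.
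\end{proof}

\section{Proof of $X=K$}

We first write $\chi(B^\Psi_\mu)$ as an iterated sum of residues, and then show that it is a constant term. The integrand is modeled on the creation operators of \cite{SZ} and on the rotation formula of \cite{BMP}.

\subsection{A residue formula}

For a rational function $g$ of one variable let $\langle g\rangle$ be the constant term of its expansion at $0$ minus the constant term of its expansion at $\infty$. This is minus the sum of the residues of $g\,dz/z$ at the finite nonzero poles. For a function of $z_a,\dots,z_m$, the bracket means that we apply this operation to $z_m$ first, then to $z_{m-1}$, and so on.

All denominators below are products of binomials $1-(\text{monomial})$. So each step produces a Laurent polynomial times the factors that do not involve the variable just removed. In particular, the bracket commutes with the substitutions and Demazure operators applied below.

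Put $\psi(u)=1$ in kind $(1,1)$, and $\psi(u)=(1-(q^{1/2}u)^r)^{-1}$ otherwise. Given $a$ and $0\le k\le n'$, we call the indices $a,\dots,a+k-1$ \emph{open} and the indices $a+k,\dots,m$ \emph{closed}. The open indices receive the \emph{positions} $p(b)=n'-k+1,\dots,n'$, in increasing order. With all indices between $a$ and $m$, define
\begin{align*}
I_{a,k}={}&\prod_b z_b^{-\mu_b}\psi(z_b)\prod_{b<c}\frac{1-z_c/z_b}{1-qz_bz_c}\prod_{(b,c)\in\Psi}\frac1{1-z_c/(qz_b)}\\
&\times\prod_{c\text{ closed}}\Bigl(\phi(z_c)\Omega(z_c)\prod_{b<c}(1-z_bz_c)\Bigr)\prod_{b\text{ open}}\ \prod_{i\le p(b)}\frac1{1-z_bx_i}.
\end{align*}

\begin{lemma}\label{L:close}
For $1\le k\le n'$ we have $\pi_1\pi_2\cdots\pi_n\,I_{a,k}=I_{a,k-1}$.
\end{lemma}

\begin{proof}
For $p<n$ we have $\pi_p(1-vx_p)^{-1}=(1-vx_p)^{-1}(1-vx_{p+1})^{-1}$ and $\pi_px_p^{-1}=0$. Since
\[
\frac{1-u/x_p}{1-vx_p}=\frac{1-uv}{1-vx_p}-\frac u{x_p},
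\]
it follows that
\begin{equation}\label{E:cross}
\pi_p\,\frac{1-u/x_p}{1-vx_p}=\frac{1-uv}{(1-vx_p)(1-vx_{p+1})}.
\end{equation}

Let $c$ be the last open index and $u=z_c$. The only factor of $I_{a,k}$ that is not invariant under $s_{n'},\dots,s_n$ is $(1-ux_{n'})^{-1}$, and
\[
\pi_{n'}\cdots\pi_n\,\frac1{1-ux_{n'}}=\frac{\phi(u)}{\prod_{i=n'}^n(1-ux_i)(1-u/x_i)}.
\]
For $B_n$ and $C_n$ this is a calculation in rank one. For $D_n$, the operator $\pi_n$ produces $(1-ux_{n-1})^{-1}(1-u/x_n)^{-1}$, and we then use \eqref{E:cross} with $v=u$.

So the last product of $I_{a,k}$ now contributes $\phi(u)\Omega(u)\prod_{p<n'}(1-u/x_p)$ for the index $c$. Apply $\pi_p$ for $p=n'-1,\dots,1$. At step $p$, the only factors not symmetric in $x_p,x_{p+1}$ are $1-u/x_p$ and $(1-vx_p)^{-1}$. Here $v=z_b$ if an open index $b$ has position $p$, and $v=0$ if there is none. By \eqref{E:cross}, the factor $1-u/x_p$ disappears, the index $b$ moves to position $p+1$, and the factor $1-z_bz_c$ appears. The result is $I_{a,k-1}$.
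\end{proof}

\begin{lemma}\label{L:open}
If $k_a<n'$, then $\pi_{n'-k_a-1}\cdots\pi_1\,T_{\mu_a}\langle I_{a+1,k_a}\rangle=\langle I_{a,k_a+1}\rangle$.
\end{lemma}

\begin{proof}
Write $I=I_{a+1,k_a}$, $f=\langle I\rangle$ and $s=\mu_a$. An index $c$ is closed in $I$ exactly when $(a,c)\in\Psi$. Define a Laurent polynomial in a new variable $v$ by
\[
G(v)=\Bigl\langle I\prod_{c>a}\frac{1-z_cv}{1-qz_c/v}\prod_{c\text{ closed}}\frac{1-z_c/v}{1-z_cv/q}\Bigr\rangle .
\]
For $v=x_1$ the added factors multiply to $\tau I/I$; when $\gf=D_n$, note that $I$ is invariant under $x_n\mapsto1/x_n$. For $v=\pm q^{1/2}$ they are all equal to $1$. Hence $G(x_1)=\tau f$ and $G(\pm q^{1/2})=f$.

We claim that
\begin{equation}\label{E:res}
\Bigl\langle\frac{z_a^{-s}\,\psi(z_a)\,G(1/z_a)}{1-z_ax_1}\Bigr\rangle=T_sf .
\end{equation}
The pole $z_a=1/x_1$ contributes $x_1^s\psi(1/x_1)\,\tau f$. This proves the claim in kind $(1,1)$. In the other kinds, the poles of $\psi$ contribute in addition
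\[
\frac1r\sum_{\varsigma^r=1}\frac{(\varsigma q^{1/2})^s\,f}{1-y/\varsigma}=-\frac{x_1^s\,y^{-s_+}f}{1-y^{-r}},
\]
which is the second term of \eqref{E:T}.

The left side of \eqref{E:res} is $\langle I_{a,k_a+1}\rangle$, except that the index $a$ has position $1$. The other open indices have positions greater than $n'-k_a$. Therefore $\pi_1,\dots,\pi_{n'-k_a-1}$ act only on the factor belonging to $a$, and they move $a$ to position $n'-k_a$.
\end{proof}

We have $\|(s,\mu)\|=\|\mu\|+|\mu|$. So Lemmas \ref{L:char}, \ref{L:close} and \ref{L:open}, applied to \eqref{E:S}, show by descending induction that $\chi(S_a)=q^{\|(\mu_a,\dots,\mu_m)\|}\langle I_{a,k_{a-1}}\rangle$. In particular
\begin{equation}\label{E:bracket}
\chi(B_\mu^\Psi)=q^{\|\mu\|}\langle I_{1,0}\rangle .
\end{equation}

\subsection{The terms at infinity}

\begin{lemma}\label{L:degree}
Let $\mu\in\Par_m$ and $h(\Psi)\le k+1$. Let $P$ be a power series in $z_1,\dots,z_m$ over a commutative ring containing $t$. Then
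\[
\CT\;P\,z^{-\mu}\,\Gamma_\Psi(t)\prod_{a=1}^m\frac{1-tuz_a}{1-uz_a}
\]
is a polynomial in $u$ of degree at most $\mu_1+k$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=0$ is trivial, with the convention $\mu_{m+1}=0$. Only finitely many terms of $P$ contribute, so we may assume that $P$ is a monomial.

Let $Q(z_1,u)$ be the constant term in $z_2,\dots,z_m$ of all the factors except $z_1^{-\mu_1}(1-tuz_1)/(1-uz_1)$. It is a Laurent polynomial in $z_1$. By induction, its degree in $u$ is at most $\mu_2+k$. Write
\[
\frac{1-tuz_1}{1-uz_1}=(1-t)\sum_{j\in\Z}(uz_1)^j+\Bigl(t-(1-t)\sum_{j<0}(uz_1)^j\Bigr).
\]
The second summand contributes degree at most $\mu_2+k$. The first contributes $(1-t)u^{\mu_1}Q(1/u,u)$. After the substitution $z_1=1/u$, the monomial $P$ contains a nonpositive power of $u$. The remaining factors of $Q$ that involve $u$ multiply to
\[
\prod_{c>1,\ (1,c)\notin\Psi}(1-tuz_c),
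\]
which has degree at most $k$.
\end{proof}

\begin{proposition}\label{P:CT}
If $h(\Psi)\le n'$, then $\langle I_{1,0}\rangle=\CT\,I_{1,0}$.
\end{proposition}

\begin{proof}
Take the constant term at $0$ of $I_{1,0}$ in $z_m,\dots,z_{b+1}$. It suffices to show that the result has negative degree in $z_b$, for then the constant term at $z_b=\infty$ vanishes. We bound the degree of each group of factors.

The factor $z_b^{-\mu_b}\psi(z_b)\phi(z_b)\Omega(z_b)$ has degree at most $-\mu_b+\deg\phi-2n$.

The factors linking $z_b$ with an earlier variable $z_a$ have degree $0$ if $(a,b)\in\Psi$, and degree $1$ otherwise. The latter happens for at most $n'-1$ values of $a$.

Finally, apply Lemma \ref{L:degree} to the variables $z_{b+1},\dots,z_m$, with $t=q^{-1}$ and $u=qz_b$. The product in that lemma is $\prod_{c>b}(1-z_bz_c)/(1-qz_bz_c)$. Every other factor linking $z_b$ with a later variable involves only nonpositive powers of $z_b$, and can be absorbed in $P$. So the later variables contribute degree at most $\mu_{b+1}+n'-1$.

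The total is at most $\deg\phi-2n+2n'-2$. This equals $-1$, $-2$, $-2$ for $\gf=B_n,C_n,D_n$.
\end{proof}

\subsection{The Littlewood formulae and the proof completed}

Littlewood's formulae \cite[I.5]{Mac} read
\begin{equation}\label{E:Lit}
\prod_a\psi(z_a)\prod_{a<b}\frac1{1-qz_az_b}=\sum_{\gamma\in\Par^\dia}q^{|\gamma|/2}s_\gamma(z).
\end{equation}
By \eqref{E:bracket}, Proposition \ref{P:CT}, \eqref{E:Cauchy} and \eqref{E:Lit},
\[
\chi(B^\Psi_\mu)=q^{\|\mu\|}\sum_{\la\in\Par_m}\sum_{\gamma\in\Par^\dia}q^{|\gamma|/2}\,s_\la^\gf\,\CT\,z^{-\mu}s_\la(z)s_\gamma(z)\Gamma_\Psi(q^{-1}).
\]
Expanding $s_\la s_\gamma$ in Schur polynomials gives the formula of Theorem \ref{T:XK}.

This character is invariant under the Weyl group of $\gf$. By Lemma \ref{L:char}, the sets $B_\mu^\Psi$ and $F_iB_\mu^\Psi$ therefore have the same character, so they are equal for $1\le i\le n$. By the string property, $B_\mu^\Psi$ is also stable under the $\et_i$. Hence it is a union of $\gf$-components.

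If $\Psi=\Delta^+$ and $q=1$, then $\CT I_{1,0}=\prod_a\CT z_a^{-\mu_a}\psi(z_a)\phi(z_a)\Omega(z_a)$. This is $\prod_a\ch B_{\mu_a}$, so $B^{\Delta^+}_\mu=B_\mu$. Theorem \ref{T:XK} is proved. \qed

\section{Proof of $X=\KLS$}

We follow the argument of \cite{LS}. Put $z_a=e^{\be_{m+1-a}}$. By \eqref{E:Lit} and the choice of $L$,
\begin{equation}\label{E:part}
\frac{\prod_{a<b}(1-z_b/z_a)}{\prod_{\alpha\in\widehat\Psi}(1-q^{L(\alpha)}e^\alpha)}=\Gamma_\Psi(q)\sum_{\gamma\in\Par^\dia}q^{|\gamma|/2}s_\gamma(z).
\end{equation}
The bialternant formula gives
\[
\sum_{w\in\mathfrak S_m}(-1)^we^{\muh+\rho-w(\lah+\rho)}=z^{-\mu}s_\la(z)\prod_{a<b}(1-z_b/z_a).
\]
Hence
\[
\KLS^\Psi_{\lah,\muh}(q)=q^{(|\mu|-|\la|)/2}\sum_{\nu\in\Par_m}K^\Psi_{\nu,\mu}(q)\sum_{\gamma\in\Par^\dia}c^\nu_{\la\gamma}.
\]
Together with \eqref{E:K} and Theorem \ref{T:XK}, this is the first equality of Theorem \ref{T:stable}.

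An element $w\in W\setminus\mathfrak S_m$ changes the sign of at least one coordinate, and of at least two in type $D$. So the sum of the coordinates of $w(\lah+\rho)-\muh-\rho$ is less than $|\mu|-|\la|-2(M-\la_1)\le0$. Every positive root has nonnegative coordinate sum. Thus $w$ contributes nothing to \eqref{E:KL}, and the second equality follows. \qed

\section{Proof of $X=\KL$}

The proof has two steps. We show that the transpose of a Demazure character of level $n$ is the Catalan function of the band ideal $\Delta^{(n)}$. We then apply Theorem \ref{T:XK} in rank $n$ and use Howe duality.

\subsection{Transposing a Catalan function}

Let $\omega$ be the involution $s_\la\mapsto s_{\la^t}$. Let $\nu$ be a partition with $p$ nonzero parts. List the positive integers of the form $\nu^t_i-kn$, with $i\ge1$ and $k\ge0$, with multiplicity, as $j_1\ge j_2\ge\cdots$. For every $c\ge1$,
\begin{equation}\label{E:count}
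\#\{b\mid c\le j_b<c+n\}=\nu_c .
\end{equation}
Define a partition $\eta$ and a root ideal $\Phi$ by
\[
\eta_b=\min(j_b,n),\qquad \Phi=\{(b,c)\mid j_b-j_c\ge n\}.
\]

\begin{lemma}\label{L:transpose}
There is an integer $l$ such that $\omega H_\nu^{\Delta^{(n)}}(q)=q^l\,H_\eta^\Phi(q^{-1})$.
\end{lemma}

\begin{proof}
Let $\mathbf h(u)=\sum_kh_ku^k$ be the generating series of the complete symmetric functions. By the Cauchy identity, $H^\Psi_\mu(q)=\CT z^{-\mu}\Gamma_\Psi(q)\prod_a\mathbf h(z_a)$. Replacing $\mathbf h$ by $1/\mathbf h$ gives $(-1)^{|\mu|}\omega H^\Psi_\mu(q)$.

Write $[\mathrm P]$ for $1$ or $0$ according as a statement $\mathrm P$ is true or false. For $0\le a\le p$, take variables $w_1,\dots,w_a$ and variables $z_b$ for those $b$ with $j_b>a$. Let $J_a$ be the constant term of
\begin{multline*}
\prod_{i}\frac{w_i^{-\nu_i}}{\mathbf h(w_i)}\ \prod_{b}z_b^{-\min(j_b-a,\,n)}\mathbf h(z_b)\ \prod_{i<i'}\frac{1-w_{i'}/w_i}{(1-qw_{i'}/w_i)^{[i'-i\ge n]}}\\
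\times\prod_{b<c}\frac{1-z_c/z_b}{(1-z_c/(qz_b))^{[j_b-j_c\ge n]}}\ \prod_{i,b}\frac{(1-qz_b/w_i)^{[j_b-i\ge n]}}{1-z_b/w_i}.
\end{multline*}
We regard it as an integral over circles with
\[
1\gg|w_1|\gg\dots\gg|w_a|\gg|z_1|\gg|z_2|\gg\cdots,
\]
for a fixed $q\ne0$ and a finite alphabet. Then $J_0=H_\eta^\Phi(q^{-1})$ and $J_p=(-1)^{|\nu|}\omega H_\nu^{\Delta^{(n)}}(q)$. It suffices to prove that
\[
J_a=(-1)^{\nu_a}q^{\,o}J_{a-1},\qquad o=\#\{b\mid j_b\ge a+n\}.
\]

We may include in $J_a$ the variables $z_b$ with $j_b=a$. They come last and have exponent $0$, so their constant term just sets them to $0$. Now shrink the circle of $w_a$ to the origin. The only poles crossed are the simple poles $w_a=z_b$.

By \eqref{E:count}, exactly $\nu_a$ indices $b$ satisfy $a\le j_b<a+n$. So at $w_a=0$ the product of all factors involving $w_a$ is regular, with value
\[
(-1)^{\nu_a}q^{\,o}\prod_{a\le j_b<a+n}z_b^{-1}.
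\]
The origin therefore contributes $(-1)^{\nu_a}q^{\,o}J_{a-1}$.

It remains to show that the residue at $w_a=z_b=u$ has zero constant term in $u$. The two factors $\mathbf h(u)$ cancel. The other factors involving $u$ are the following.
\begin{enumerate}
\item The monomial $u^{-\nu_a-\min(j_b-a,\,n)}$.
\item For $i<a$, the factors linking $u$ with $w_i$ multiply to $(1-qu/w_i)^{[a-n<i\le j_b-n]}$. Their total degree is at most $\min(j_b-a,n)$.
\item For $c<b$, the factors linking $u$ with $z_c$ multiply to $q$ if $j_c\ge j_b+n$, and otherwise to $-u/z_c$ or $q-u/z_c$. By \eqref{E:count} their total degree is at most $\nu_{j_b}-1\le\nu_a-1$.
\item For $c>b$, the factors linking $u$ with $z_c$ are power series in $z_c/u$.
\end{enumerate}
Only negative powers of $u$ occur, so the constant term vanishes.
\end{proof}

\subsection{Demazure characters of level $n$}\label{SS:level}

In this subsection we use variables $x_1,\dots,x_N$ and the Demazure operators $\pi_1,\dots,\pi_{N-1}$ of $\mathfrak{gl}_N$. Put $\varrho f=f(x_2,\dots,x_N,x_1/q)$. Appending zero parts to $\mu$, with any extension of the root ideal, does not change $H^\Psi_\mu$. So we may assume that $m=N$. The rotation formula \cite[Theorem 2.3]{BMP} states that
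\begin{equation}\label{E:rot}
H^\Psi_\mu(q^{-1})=\pi_{w_0}\,x_1^{\mu_1}\varrho\,\Pi_1\,x_1^{\mu_2}\varrho\,\Pi_2\cdots x_1^{\mu_{N-1}}\varrho\,\Pi_{N-1}\,x_1^{\mu_N},
\end{equation}
where $\Pi_a=\pi_{N-1}\pi_{N-2}\cdots\pi_{k_a+1}$.

Let $e^{\alpha_0}=qx_N/x_1$. Up to a power of $q$, the operator $x_1^s\varrho$ is the action at level $s$ of the rotation of the affine Dynkin diagram. Between two rotations in \eqref{E:rot} the level rises by $\mu_a-\mu_{a+1}$. This corresponds to tensoring with the highest weight vertex of weight $(\mu_a-\mu_{a+1})\Lambda_0$. At the end we tensor once more, to reach level $n\ge\mu_1$. By \cite{J,LLM} the resulting set is a disjoint union of Demazure crystals of level $n$, and they are $\mathfrak{gl}_N$-stable because of $\pi_{w_0}$. This gives \eqref{E:a}.

\begin{proposition}\label{P:level}
If $|\nu|<N$, then $\mathcal D_n(\nu^t)=\omega H_\nu^{\Delta^{(n)}}(q)$.
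\end{proposition}

For $n=1$ this is the known relation between level one Demazure characters and Hall--Littlewood functions; see \cite{Sa}.

\begin{proof}
Extend the sequence $j_b$ by zeros to length $N$, and apply \eqref{E:rot} to $(\Phi,\eta)$.

If $j_b<n$, then $\Phi$ has no element in row $b$, so $k_b=N-b$. The operator $\Pi_b$ then acts on a monomial in $x_1,\dots,x_{N-b}$ and fixes it. So the factors of \eqref{E:rot} with $j_b<n$ produce a monomial $x^\beta$, where $\beta$ is a partition with $\beta_1<n$. The weight $n\Lambda_0+\beta$ is dominant.

All remaining parts of $\eta$ equal $n$. So the rest of \eqref{E:rot} is a word in Demazure operators and the rotation at level $n$. Thus $H_\eta^\Phi(q^{-1})$ is a power of $q$ times a single character $\mathcal D_n(\kappa)$. By Lemma \ref{L:transpose} the same holds for $\omega H_\nu^{\Delta^{(n)}}(q)=s_{\nu^t}+O(q)$. Comparing the terms of lowest degree finishes the proof.
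\end{proof}

Apply $\omega$ to \eqref{E:a} and replace $q$ by $q^{-1}$. By Proposition \ref{P:level} we obtain
\begin{equation}\label{E:key}
\omega H^\Psi_\mu(q)=\sum_\nu a^{\Psi,n}_{\nu,\mu}(q)\,H_\nu^{\Delta^{(n)}}(q^{-1}).
\end{equation}

\subsection{Howe duality and the proof completed}

Let $\gaf$ be as in Theorem \ref{T:nonstable}. It has kind $\dia^t$, and $n'=n$. Define a linear map on symmetric functions by
\[
\mathcal S(s_\kappa)=\sum_\la\sum_{\gamma\in\Par^{\dia^t}}q^{|\gamma|/2}\,c^\kappa_{\la\gamma}\,s^\gf_\la .
\]
Since $h(\Delta^{(n)})\le n$, Theorem \ref{T:XK} says that $\mathcal S\bigl(H_\nu^{\Delta^{(n)}}(q^{-1})\bigr)=q^{-\|\nu\|}\chi\bigl(B_\nu^{\Delta^{(n)}}\bigr)$. By \eqref{E:key}, the right side in Theorem \ref{T:nonstable} is therefore the coefficient of $\ch V(\la^t)$ in $\mathcal S(\omega H^\Psi_\mu(q))$.

We compute this coefficient in a second way. By \eqref{E:part} and the invariance of Littlewood--Richardson coefficients under transposition,
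\begin{equation}\label{E:second}
\mathcal S(\omega H^\Psi_\mu(q))=\CT\ \frac{z^{-\mu}\prod_{a<b}(1-z_b/z_a)}{\prod_{\alpha\in\widehat\Psi}(1-q^{L(\alpha)}e^\alpha)}\sum_{\la\in\Par_m}s_\la(z)\,s^\gf_{\la^t}.
\end{equation}
Put $E=\prod_{a,i}(z_a+z_a^{-1}+x_i+x_i^{-1})$. Applying $\omega$ to \eqref{E:Cauchy} in infinitely many variables $z$, and then specializing, gives
\[
\sum_{\la\in\Par_m}s_\la(z)s^\gf_{\la^t}=(z_1\cdots z_m)^nE\cdot
\begin{cases}
\prod_{a\le b}(1-z_az_b)&\text{if }\gf=C_n,\\
\prod_{a<b}(1-z_az_b)\prod_a(1+z_a)&\text{if }\gf=B_n.
\end{cases}
\]
Skew Howe duality \cite{H} gives the following expansions. The sums run over $\la\subset(n^m)$, and $\chi^R_\xi(z)$ is an irreducible character for $R$.
\begin{align*}
E&=\sum_\la\chi^{C_m}_{\lah}(z)\,\ch V^{C_n}(\la^t)&&(M=n),\\
E\prod_a(z_a^{1/2}+z_a^{-1/2})&=\sum_\la\bigl(\chi^{D_m}_{\lah}+\chi^{D_m}_{\lah^*}\bigr)(z)\,\ch V^{B_n}(\la^t)&&(M=n+\tfrac12).
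\end{align*}
The coefficients in these two sums are invariant under $z\mapsto z^{-1}$.

Take $R=C_m$. The coefficient of $\ch V(\la^t)$ in \eqref{E:second} is the constant term of $\prod_{\alpha\in\widehat\Psi}(1-q^{L(\alpha)}e^\alpha)^{-1}$ times
\[
e^{\muh}\,\chi^{C_m}_{\lah}(z^{-1})\prod_{\alpha\in R^+}(1-e^\alpha)=\sum_{w\in W}(-1)^we^{\muh+\rho-w(\lah+\rho)},
\]
where we used the Weyl character formula. This constant term is $\KL^\Psi_{\lah,\muh}(q)$.

For $R=B_m$ the same calculation applies. The Weyl group is unchanged, and the weights $\lah+\rho$ and $\muh+\rho$ are the same for $(B_m,\,M=n+\frac12)$ as for $(C_m,\,M=n)$.

For $R=D_m$ the second expansion gives $\KL^\Psi_{\lah,\muh}+\KL^\Psi_{\lah^*,\muh}$ in the same way. The difference $\lah-\lah^*$ is an odd multiple of $\be_m$, so it is not in the root lattice, and one of the two terms vanishes. Theorem \ref{T:nonstable} is proved. \qed

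\section{Combinatorial questions}\label{S:Q}

Our formulae do not cover every pair consisting of an ideal and a dominant weight. We have no 1-d sum for the ideals of $R^+$ that omit the last simple root. In type $D$, Theorem \ref{T:nonstable} does not treat integral weights, or weights $\zeta$ with $\zeta_m<0$. Integral weights would require a version of Theorem \ref{T:XK} for $A_{2n-1}^{(2)\dagger}$ that allows $h(\Psi)=n$.

Theorem \ref{T:nonstable} is a sum over pairs consisting of a type $A$ Demazure component and a highest weight vertex. For $\Psi=\Delta^+$ and $R=C_m$, the same polynomial is an energy sum over a subset of a tensor product of column crystals \cite{CKL}. Is there, for every $\Psi$, a subset of that tensor product which gives $\KL^\Psi_{\lah,\muh}(q)$?

\begin{thebibliography}{GILL}

\bibitem[B]{B} J. Blasiak, The DARK side of generalized Demazure crystals, arXiv:2007.04888.

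\bibitem[BMP]{BMP} J. Blasiak, J. Morse and A. Pun, Demazure crystals and the Schur positivity of Catalan functions, Invent. Math. 236 (2024); arXiv:2007.04952.

\bibitem[Ch]{Ch} L.-C. Chen, Skew-linked partitions and a representation-theoretic model for $k$-Schur functions, Ph.D. thesis, UC Berkeley, 2010.

\bibitem[CKL]{CKL} H. Choi, D. Kim and S. J. Lee, Lusztig $q$-weight multiplicities and Kirillov--Reshetikhin crystals, arXiv:2412.20757.

\bibitem[GILL]{GILL} T. Gerber, B. Ion, C. Lecouvey and C. Lenart, Quantized Howe-type dualities via Koornwinder polynomials and the $X=K$ phenomenon, arXiv:2607.03966.

\bibitem[H]{H} R. Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, Israel Math. Conf. Proc. 8 (1995), 1--182.

\bibitem[J]{J} A. Joseph, A decomposition theorem for Demazure crystals, J. Algebra 265 (2003), 562--578.

\bibitem[Kac]{Kac} V. G. Kac, Infinite-dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.

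\bibitem[KKM]{KKM} S.-J. Kang, M. Kashiwara and K. C. Misra, Crystal bases of Verma modules for quantum affine Lie algebras, Compositio Math. 92 (1994), 299--325.

\bibitem[Ka]{Ka} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993), 839--858.

\bibitem[KT]{KT} K. Koike and I. Terada, Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$, J. Algebra 107 (1987), 466--511.

\bibitem[LLM]{LLM} V. Lakshmibai, P. Littelmann and P. Magyar, Standard monomial theory for Bott--Samelson varieties, Compositio Math. 130 (2002), 293--318.

\bibitem[LOS]{LOS} C. Lecouvey, M. Okado and M. Shimozono, Affine crystals, one-dimensional sums and parabolic Lusztig $q$-analogues, Math. Z. 271 (2012); arXiv:1002.3715.

\bibitem[LS]{LS} C. Lecouvey and M. Shimozono, Lusztig's $q$-analogue of weight multiplicity and one-dimensional sums for affine root systems, Adv. Math. 208 (2007); arXiv:math/0508511.

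\bibitem[Mac]{Mac} I. G. Macdonald, Symmetric functions and Hall polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem[N]{N} K. Naoi, Demazure crystals and tensor products of perfect Kirillov--Reshetikhin crystals with various levels, J. Algebra 374 (2013), 1--26.

\bibitem[OSS]{OSS} M. Okado, A. Schilling and M. Shimozono, Virtual crystals and Kleber's algorithm, Comm. Math. Phys. 238 (2003), 187--209.

\bibitem[P]{P} D. I. Panyushev, Generalised Kostka--Foulkes polynomials and cohomology of line bundles on homogeneous vector bundles, Selecta Math. 16 (2010); arXiv:0904.3721.

\bibitem[Sa]{Sa} Y. B. Sanderson, On the connection between Macdonald polynomials and Demazure characters, J. Algebraic Combin. 11 (2000), 269--275.

\bibitem[Sh]{Sh} M. Shimozono, On the $X=M=K$ conjecture, arXiv:math/0501353.

\bibitem[SZ]{SZ} M. Shimozono and M. Zabrocki, Deformed universal characters for classical and affine algebras, J. Algebra 299 (2006); arXiv:math/0404288.

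\end{thebibliography}

\end{document}
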